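# A direct proof of Khukhro's theorem on automorphisms with few fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khukhro proved that a finite group with an automorphism of order $n$ having $m$ fixed points has a soluble subgroup whose index and Fitting height are bounded in terms of $m$ and $n$. We give a short proof which, after Hartley's reduction to soluble groups, uses only textbook facts. It gives an explicit bound for the Fitting height, linear in $m$. A supplement shows that the height of the subgroup can be bounded in terms of $n$ alone.

## 1. Introduction

All groups are finite. We write $h(X)$ for the Fitting height of a soluble group $X$, and $\alpha(n)$ for the number of prime factors of $n$, counted with multiplicity.

**Theorem A** (Khukhro [12]). *If a group $G$ has an automorphism of order $n$ with $m$ fixed points, then $G$ has a soluble subgroup whose index and Fitting height are $(m,n)$-bounded.*

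Hartley [6] proved, using the classification of finite simple groups, that such a group $G$ has a soluble subgroup of $(m,n)$-bounded index. Its soluble radical, which is characteristic, therefore has $(m,n)$-bounded index. We use this reduction exactly as [12] does. The problem left open by Hartley, and solved in [12], is to bound $h(G)$ when $G$ is soluble.

**Previous work.** The only earlier proof known to me is that of [12]. It constructs invariant Hall subgroups, proves two statements by simultaneous induction, and relies on four further theorems:

1. Thompson's bound for coprime automorphisms [13];
2. the fixed-point-free case, due to Dade [2] and sharpened by Jabara [10];
3. the case $n=p^aq^b$, due to Hartley (unpublished) and Khukhro [11], whose proof in [11] uses Hall–Higman type theorems;
4. the Busetto–Jabara bound for a group factorized by three Hall subgroups [1].

The more recent non-coprime bounds of Güloğlu and Ercan [4] need additional hypotheses on Hall subgroups.

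**What is new.** The proof below uses none of these four theorems. It needs no Hall subgroups, no coprime action, and no cases according to the primes dividing $n$. Put
$$r=\lceil\log_2(4n^2)\rceil,\qquad s=16r^2+4,\qquad t(n)=\alpha(n)\,s,\qquad f(n)=(t(n)+1)^{\alpha(n)}.$$

**Theorem B.** *If a soluble group $G$ has an automorphism $\varphi$ of order $n$ with at most $m$ fixed points, then $h(G)\le m\,f(n)$.*

Theorem A follows by applying Theorem B to the soluble radical.

The idea is as follows. On a chief factor acted on by a sufficiently deep part of $G$, the operator $1+\varphi+\dots+\varphi^{n-1}$ is nonzero. Every such factor increases the number of fixed points, so there are fewer than $m$ of them.

Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorems A and B, draws a stronger conclusion from the same argument.

**Theorem C.** *Under the hypotheses of Theorem A, $G$ has a normal soluble subgroup of $(m,n)$-bounded index and $n$-bounded Fitting height.*

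This was conjectured in [12]. It was known for coprime automorphisms [7] and for automorphisms of prime-power order [8]. In those cases, and when $m=1$, the known height bounds depend only on $\alpha(n)$. We do not obtain that refinement.

## 2. Two lemmas

We write $F(X)$ for the Fitting subgroup, $F_j(X)$ for the largest normal subgroup of Fitting height at most $j$, and $\gamma_\infty(X)$ for the nilpotent residual. If $A$ acts on $X$, then $XA$ is the semidirect product. Modules are finite-dimensional.

Besides the theorems of Clifford and Burnside on irreducible modules, we use three textbook facts. For the first two see [9, III.4 and II.3].

* **(T1)** (Gaschütz) If $X$ is soluble, then $X/F(X)$ acts faithfully and completely reducibly on the abelian group $F(X)/\Phi(X)$.
* **(T2)** In a soluble primitive permutation group $X$, the subgroup $F(X)$ is regular. Hence $x\in X$ fixes either no points or exactly $|C_{F(X)}(x)|$ points. In particular, every $x\ne1$ moves at least half of the points.
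* **(T3)** (Frobenius) If the invariant factors of a matrix have degrees $d_1,d_2,\dots$, then its centralizer algebra has dimension $\sum_{i,j}\min(d_i,d_j)$.

The first lemma is a standard count. Its equality case is also the starting point of [12].

**Lemma 1.** *Let $\varphi$ be an automorphism of $G$ with $\varphi^n=1$, and let $K$ be a $\varphi$-invariant normal subgroup. Then $|C_{G/K}(\varphi)|\le|C_G(\varphi)|$. If equality holds and $K$ is abelian, then $1+\varphi+\dots+\varphi^{n-1}$ annihilates $K$.*

*Proof.* In $G\langle\varphi\rangle$, the set of $G$-conjugates of $\varphi$ has size $|G|/|C_G(\varphi)|$. It lies in the full preimage of its image modulo $K$, which has size $|G|/|C_{G/K}(\varphi)|$. This gives the inequality. If equality holds, then $\varphi v$ is conjugate to $\varphi$ for every $v\in K$, so $1=(\varphi v)^n=v^{\varphi^{n-1}}\cdots v^{\varphi}v$. ∎

The estimate $|U|\le|[U,y]|^4$ in the next proof is due to Flavell, Guest and Guralnick [3, Lemma 3.4]. We include a version of their argument.

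**Lemma 2.** *If $X$ is soluble, $x\in X$ and $|F(X):C_{F(X)}(x)|\le2^r$, then $x\in F_{16r^2+1}(X)$.*

*Proof.* By (T1), it suffices to prove the following: if a soluble group $Y\neq1$ acts faithfully and completely reducibly on an abelian group $U$, and $y\in Y$ satisfies $|[U,y]|=|U:C_U(y)|\le2^r$, then $y\in F_{16r^2}(Y)$.

By Clifford's theorem and induction on $|Y|$, we may assume that $Y=\langle y^Y\rangle$. We must then show that $h(Y)\le16r^2$, so we may also assume that $U$ is irreducible. It is enough to prove $|U|\le|[U,y]|^4$, since then $|Y|\le|U|^{\dim U}\le2^{16r^2}$.

If $U$ is imprimitive, write it as a direct sum of at least two subspaces permuted primitively by $Y$. As $Y=\langle y^Y\rangle$, the element $y$ moves some of them, hence at least half of them by (T2). On the sum of the moved subspaces, the fixed space of $y$ has at most half the dimension. So $\dim[U,y]\ge\frac14\dim U$.

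If $U$ is primitive, then abelian normal subgroups of $Y$ act homogeneously, so their nontrivial elements $z$ satisfy $[U,z]=U$. It suffices to find such a $z$ that is a product of at most four conjugates of $y^{\pm1}$. If $Y$ is abelian, take $z=y$. Otherwise let $L$ be minimal among the noncentral normal subgroups of $Y$, so that $L'$ is central. As $Y=\langle y^Y\rangle$, there is $u\in L$ with $[u,y]\ne1$. If $[u,y]\in Z(L)$, take $z=[u,y]$. If not, take $z=[[u,y],v]\ne1$ for a suitable $v\in L$. ∎

## 3. Finding a free submodule

Let $A=\langle\varphi\rangle$ be a cyclic group of order $\nu$ dividing $n$, acting on a soluble group $N_0$. An **$A$-chain** is a sequence $N_0\ge N_1\ge\cdots$ of $A$-invariant normal subgroups of $N_0$ such that
$$N_{i+1}\le\gamma_\infty(N_i)\quad\text{and}\quad N_{i+1}\le[N_i,a]\qquad\text{for all } i \text{ and all } 1\ne a\in A.$$
A tail of an $A$-chain is a chain for every subgroup of $A$. Every $A$-chain has the following property.

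> $(*)$ If a homomorphism from $N_1A$ to a soluble group $X$ is nontrivial on $N_{s-1}$, then $|F(X):C_{F(X)}(a)|>4n^2$ for all $1\ne a\in A$.

Indeed, otherwise Lemma 2 shows that the image of $N_2\le[N_1,a]$ has Fitting height at most $16r^2+1=s-3$. The image of $N_{s-1}$ is then trivial.

**Proposition 3.** *Let $(N_i)$ be an $A$-chain, let $t\ge\alpha(\nu)s$, and let $k$ be an algebraically closed field of any characteristic. Every nonzero $k[N_0A]$-module $V$ with $C_V(N_t)=0$ contains a copy of the regular $A$-module $kA$.*

*Proof.* We use induction on $\nu$, the case $\nu=1$ being trivial. Let $\nu>1$, so that $t\ge s$. We may assume that $V$ is irreducible.

Write $V=\bigoplus_{\omega\in\Omega}V_\omega$, where the nonzero subspaces $V_\omega$ are permuted by $N_0A$ and $|\Omega|$ is as large as possible. Then the stabilizer of $\omega$ acts irreducibly and primitively on $V_\omega$. The group $N_0A$ permutes the $N_s$-orbits on $\Omega$. For such an orbit $\Delta$, put $V_\Delta=\bigoplus_{\omega\in\Delta}V_\omega$.

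**Case 1: the stabilizer $B$ in $A$ of some $N_s$-orbit $\Delta$ is a proper subgroup.** Since $t-s\ge\alpha(|B|)s$, induction applies to the $B$-chain $N_s\ge N_{s+1}\ge\cdots$ and the module $V_\Delta$. So $V_\Delta$ contains a copy of $kB$. Its $|A:B|$ translates lie in distinct summands $V_{\Delta a}$, so their sum is a copy of $kA$.

If Case 1 does not occur, then $A$ stabilizes every $N_s$-orbit. Hence so does $N_1\le[N_0,A]$. Choose one orbit $\Delta$; the group $N_1A$ acts on it.

**Case 2: $|\Delta|>1$.** Partition $\Delta$ into at least two blocks permuted primitively by $N_1A$. The subgroup $N_s$ is transitive on the blocks, so $(*)$ applies to this action. By (T2), each $1\ne a\in A$ fixes less than a proportion $1/(4n^2)$ of the blocks. Thus more than half of the blocks have trivial stabilizer in $A$. If $\omega$ lies in such a block, then any nonzero vector of $V_\omega$ generates a copy of $kA$.

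**Case 3: $\Delta=\{\omega\}$.** Let $Y$ be the primitive linear group induced on $V_\omega$ by the stabilizer of $\omega$. Put $F=F(Y)$, $Z=Z(Y)$ and $W=F/Z=F(Y/Z)$. Since $N_s$ acts nontrivially on $V_\omega$, the image of $N_{s-1}$ in $Y$ is not nilpotent. So $(*)$ applies to $N_1A\to Y/Z$ and gives
$$|C_W(a)|<|W|/(4n^2)\qquad\text{for }1\ne a\in A.\tag{1}$$

We recall the classical structure of $F$. Normal subgroups of $Y$ act homogeneously, so the abelian ones consist of scalars. Hence $Z(F)=Z$. Also $W$ is abelian: if $F$ had class $c\ge3$, then $\gamma_{c-1}(F)$ would be abelian and noncentral.

Let $S$ be any composition factor of $V_\omega$ as an $FA$-module, and let $e=\dim S$. As $S$ is homogeneous for $F$, the algebra $\operatorname{End}_F(S)$ is a full matrix algebra. On it $\varphi$ induces an automorphism, necessarily inner, which fixes only the scalars by Schur's lemma. This forces $\operatorname{End}_F(S)=k$, so $S$ is irreducible for $F$.

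By Burnside's theorem, coset representatives of $Z$ in $F$ span $\operatorname{End}_k(S)$. They are eigenvectors for conjugation by $F$, with distinct characters because $Z(F)=Z$. So they form a basis, and $|W|=e^2$.

We now count as Hall and Higman do in [5]. The group $A$ permutes the lines spanned by these basis elements just as it permutes $W$. So the dimension of the centralizer of $\varphi$ in $\operatorname{End}_k(S)$ is at most the number of $A$-orbits on $W$. Let $d_1,d_2,\dots$ be the degrees of the invariant factors of $\varphi$ on $S$. Then $d_i\le\nu$ and $\sum d_i=e$. By (T3) and (1),
$$\sum_{i,j}\min(d_i,d_j)\ \le\ \frac1\nu\sum_{a\in A}|C_W(a)|\ <\ \frac{e^2}{\nu}+\frac{e^2}{4\nu^2}.\tag{2}$$
If every $d_i\le\nu-1$, the left side is at least $\sum_{i,j} d_id_j/(\nu-1)=e^2/(\nu-1)$, which contradicts (2). So some invariant factor is $x^\nu-1$, that is, $S$ contains a copy of $kA$. Taking $S$ to be a submodule of $V_\omega$ completes the proof. ∎

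## 4. Proof of Theorem B

Let $G$ and $\varphi$ be as in Theorem B, and put $A=\langle\varphi\rangle$ and $t=t(n)$. By Lemma 1, $\varphi$ has at most $m$ fixed points on every $A$-invariant section of $G$.

**Corollary 4.** *Let $(N_i)$ be an $A$-chain with $N_0=G$. In a chief series of $GA$ through $G$, the subgroup $N_t$ centralizes all but at most $m-1$ of the factors inside $G$. Consequently $h(N_t)\le m$.*

*Proof.* Let $V=K/L$ be such a factor not centralized by $N_t$, and let $p$ be its characteristic. Then $C_V(N_t)=0$. By Proposition 3, $V\otimes\overline{\mathbb F}_p$ contains a copy of $kA$, where $k=\overline{\mathbb F}_p$. So $1+\varphi+\dots+\varphi^{n-1}$ does not annihilate $V$, and Lemma 1 gives
$$|C_{G/K}(\varphi)|<|C_{G/L}(\varphi)|.$$
As we go down the series, these orders never decrease and lie between $1$ and $m$. Hence there are at most $m-1$ such factors.

Now take a series through $N_t$, and cut its part below $N_t$ just above each such factor. This divides $N_t$ into at most $m$ sections. Each of them centralizes all the factors inside it, so it is nilpotent. ∎

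*Proof of Theorem B.* We use induction on $n$. If $n=1$, then $h(G)\le|G|\le m$.

Let $n>1$ and $b=m(t+1)^{\alpha(n)-1}$. Put $N_0=G$, and let $N_{i+1}$ be the smallest normal subgroup of $N_i$ with $h(N_i/N_{i+1})\le b$. These subgroups are characteristic, and $N_{i+1}\le\gamma_\infty(N_i)$.

For $1\ne a\in A$, the automorphism induced by $\varphi$ on $N_i/[N_i,a]$ has order a proper divisor of $n$. By induction this quotient has Fitting height at most $b$, so $N_{i+1}\le[N_i,a]$. Thus $(N_i)$ is an $A$-chain, and Corollary 4 gives
$$h(G)\le h(G/N_t)+h(N_t)\le tb+m\le(t+1)b=m\,f(n).\qquad∎$$

This completes the proof of Theorems A and B.

## 5. Supplement: proof of Theorem C

By Hartley's theorem we may assume that $G$ is soluble. We keep the notation of Section 4, and show that $|G:F_j(G)|$ is $(m,n)$-bounded for some $n$-bounded $j$.

**Step 1: a quantitative form of Proposition 3.** Call a $kA$-module *half-free* if it has a free submodule of at least half its dimension. Free modules are projective, so free submodules of the factors of a series lift to independent free submodules. In particular, an extension of half-free modules is half-free.

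The induction in Proposition 3 shows that *$V$ has a nonzero half-free $N_tA$-submodule*. This is trivial for $\nu=1$, and the three cases go as follows.

* In Case 1, take the direct sum of the translates of the $N_tB$-submodule given by induction.
* In Case 2, take $V_\Delta$.
* In Case 3, take $V_\omega$. For a composition factor $S$, let $b_l$ be the number of $i$ with $d_i\ge l$, for $1\le l\le\nu$. Then $\sum b_l=e$ and $\sum b_l^2=\sum_{i,j}\min(d_i,d_j)$. So (2) says that $\sum_l(b_l-e/\nu)^2<(e/2\nu)^2$. Hence $b_\nu>e/2\nu$, and $S$ is half-free.

**Step 2: the exceptional factors are small.** Let $(N_i)$ be an $A$-chain with $N_0=G$. Let $V$ be a chief factor of $GA$ inside $G$, of characteristic $p$, not centralized by $N_{2t}$. We claim that $|V|$ is $(m,n)$-bounded.

Put $\rho=\dim C_V(\varphi)$, so that $p^\rho\le m$. The $GA$-module $\overline V=V\otimes\overline{\mathbb F}_p$ is completely reducible, and its free $A$-submodules have rank at most $\rho$. Apply Step 1 and Clifford's theorem to each irreducible summand. This shows that all irreducible $N_t$-constituents of $\overline V$ have dimension at most $2n\rho$. So its $N_tA$-composition factors have dimension at most $2n^2\rho$.

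As an $N_{2t}$-module, $\overline V$ is completely reducible with no trivial constituent. By Proposition 3 for the chain $N_t\ge N_{t+1}\ge\cdots$, each $N_tA$-composition factor contains a regular $A$-module. So there are at most $\rho$ of them. Thus $\dim V\le2n^2\rho^2$, and $|V|\le m^{2n^2\log_2m}$.

**Step 3: choice of the chain.** We use induction on $n$, the case $n=1$ being trivial. By induction there are an $n$-bounded $b\ge1$ and an $(m,n)$-bounded $c$ such that
$$|X:F_b(X)|\le c\tag{3}$$
for every $A$-invariant section $X$ of $G$ on which $A$ acts unfaithfully. Put $N_0=G$, and let $N_{i+1}$ be the intersection of all normal subgroups of $N_i$ whose quotients satisfy (3). This is an $A$-chain of characteristic subgroups.

Let $D_i$ be the intersection of all normal subgroups of index at most $c$ in $N_i$. Then $N_{i+1}\le D_i$ and $h(D_i/N_{i+1})\le b$. For each nontrivial fixed point $xD_i$ of $\varphi$ in $N_i/D_i$, choose a normal subgroup of index at most $c$ in $N_i$ that does not contain $x$. Let $E_i$ be the intersection of $N_i$ with these subgroups and all their $A$-images.

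Then $|N_i:E_i|\le c^{mn}$, and $\varphi$ is fixed-point-free on $E_i/D_i$. By Theorem B, $h(E_i/D_i)\le f(n)$. Therefore the characteristic subgroup $P_i$ defined by
$$P_i/N_{i+1}=F_{b+f(n)}(N_i/N_{i+1})$$
has index at most $c^{mn}$ in $N_i$.

**Step 4: conclusion.** Take a chief series of $GA$ through $G$ and $N_{2t}$. By Corollary 4 and Step 2, fewer than $m$ of its factors below $N_{2t}$ are not centralized by $N_{2t}$, and they have $(m,n)$-bounded order. Let $C$ be the intersection of the centralizers in $G$ of these factors and of the sections $N_i/P_i$ for $0\le i<2t$.

Then $C$ is a normal subgroup of $(m,n)$-bounded index. The group $C\cap N_{2t}$ is nilpotent, and each $(C\cap N_i)/(C\cap P_i)$ with $i<2t$ is abelian. Hence
$$h(C)\le2t\,(b+f(n)+1)+1,$$
which is $n$-bounded. ∎
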